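\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathcal S'}
\newcommand{\cE}{\mathcal E}
\newcommand{\x}{\mathbf x}
\newcommand{\kk}{\mathbf k}
\newcommand{\de}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Existence and classification of local temporal gauges\\ in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"offelholz, Morchio and Strocchi found the form that the two point function of the vector potential must have in a local, translation, rotation and parity invariant temporal gauge. We prove that such a gauge exists, with all its $n$-point functions and with positive energy, for every Wightman theory of the electromagnetic field and of other observables. We classify all local temporal gauges up to time independent operator gauge transformations, without assuming rotation invariance, parity or a spectral condition. No free parameter appears beyond the two point function, and in the rotation and parity invariant case the polynomial in their formula is a complete invariant. The existence theorem is a case of a criterion for linear gauges: $P^\mu(\de)A_\mu=0$ can be realized locally in every theory if and only if $P^\mu(\zeta)\zeta_\mu$ has no zero with timelike real part. If $P$ is homogeneous, this condition is necessary in each theory with a non-zero current.
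\end{abstract}

\section{Introduction}

One reason for using the temporal gauge $A_0=0$ is that its fields, unlike those of the Coulomb gauge, are expected to commute at spacelike separation. It is not obvious that this is compatible with a translation invariant vacuum. The potential is a time integral of the electric field, and the constants of integration have to be chosen consistently in all correlation functions. Many prescriptions have been proposed already for the free propagator \cite{BNS}.

L\"offelholz, Morchio and Strocchi \cite{LMS} showed that there are two alternatives. Either the vacuum is positive and only exponentials of the potential exist, or the correlation functions of $A_i$ exist and the inner product is indefinite. For the second alternative they proved (Proposition 3.5 of Ref.~\cite{LMS}) that locality and invariance under translations, rotations and parity determine the two point function of $A_i$ from that of $F_{\mu\nu}$, up to a polynomial and a time independent operator gauge transformation. With interaction this is a necessary condition on one correlation function. It leaves open whether such a state exists, whether its higher correlation functions contain new parameters, and whether they have positive energy.

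Later work has extended the positive alternative to chromodynamics \cite{MS}. The passage from the local covariant formulation \cite{SW} to the Coulomb gauge has been studied in perturbation theory \cite{St}. In the axiomatic setting, Pohlmeyer \cite{Po} treated local potentials for curl free vector fields with a mass gap. Roberts \cite{Ro} and Buchholz, Ciolli, Ruzzi and Vasselli \cite{B2,B3} found that commutators of fluxes through linked loops obstruct local potentials for a pair of closed two-forms, and that these commutators vanish for a single one. None of these results decides the questions above.

We answer them for an arbitrary Wightman theory of the observables, and obtain the following results.

A local, translation invariant temporal gauge with positive energy always exists. Two local temporal gauges are related by a time independent operator gauge transformation exactly when they have the same $\langle A_i\rangle$, $\langle A_iE_j\rangle$ and $\langle \mathbf A\cdot\mathbf B\rangle$, and we list the possible values of these invariants (Theorem \ref{class}). In particular the energy can always be made positive by such a transformation. Among rotation and parity invariant states, the polynomial of Ref.~\cite{LMS} is the only invariant of the whole sequence of correlation functions, and every real polynomial occurs.

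We also determine which other gauges have the existence property (Theorem \ref{exist}). A linear gauge condition with constant coefficients can be realized locally in every theory if and only if its Faddeev--Popov operator has tempered fundamental solutions in the forward and backward light cones. This includes the light cone gauge. It excludes the Coulomb and spacelike axial gauges in every theory with a non-zero current.

The proofs rest on solving differential equations in one argument of a Wightman function while keeping locality and positive energy. We continue the time variables only, and compute the cohomology of the resulting domain. The method combines Oka's induction for polynomial polyhedra (\cite{Ho}, Sect.~2.7), tempered distributions on semialgebraic sets as used by Kashiwara \cite{Ka}, and the splitting into retarded and advanced parts of Epstein and Glaser \cite{EG}.

Our states are functionals on the algebra generated by the potential and the observables. We do not construct charged fields or a Hilbert--Krein topology, and we impose neither equal time canonical relations nor a cluster property on $A$. The classification applies to any formulation that has such additional structure, by restriction to this algebra.

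\section{States and gauge conditions}

We write $x=(t,\x)$ and use the metric $g=\mathrm{diag}(1,-1,-1,-1)$. The closed forward and backward cones are $V^\pm$, and $V=V^+\cup V^-$.

By a \emph{theory} we mean a Wightman theory \cite{PCT} of hermitian tensor fields, consisting of a two-form $F$ with $dF=0$ and any set of further observables $O_\alpha$. Its current is $j_\nu=\de^\mu F_{\mu\nu}$. One has $\langle F\rangle=0$ and the K\"all\'en--Lehmann representation
\begin{equation}\label{KL}
\begin{gathered}
\langle F(x)F(x')\rangle=d\,d'\big[-g_{\mu\nu}\Delta^+_\rho(x-x')\,dx^\mu dx'^\nu\big],\\
\Delta_\rho^+(x)=\int d\rho(m^2)\int\frac{d^3k}{(2\pi)^3\,2\omega}\,e^{-i\omega t+i\kk\x},
\qquad \omega=(\kk^2+m^2)^{1/2},
\end{gathered}
\end{equation}
with a positive tempered measure $\rho$. Parity is not needed for eq.~\eqref{KL}: for $m>0$ covariance and $dF=0$ allow a single tensor, and for $m=0$ locality gives the two helicities equal weight. The current vanishes if and only if $\rho$ is concentrated at $0$. We denote by $\Delta_0^+$ the two point function of the free massless scalar field.

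Fix an integer $N\ge0$ with $\int(1+m^2)^{-N}d\rho<\infty$ and put
\begin{equation}\label{sigma}
\sigma(s)=\int\Big(\frac{1-s}{1+m^2}\Big)^N\frac{d\rho(m^2)}{s+m^2},\qquad s\in\CC\sm(-\infty,0].
\end{equation}
For each $m$ the integrand differs from $(s+m^2)^{-1}$ by a polynomial in $s$. The discontinuity of $\sigma$ determines $\rho$.

As in Ref.~\cite{LMS}, states need not be positive. A \emph{local state} for a set of hermitian fields is a normalized hermitian functional on their tensor algebra, whose correlation functions are tempered, translation invariant, and unchanged by the exchange of two neighbouring fields at spacelike separation. The GNS construction then gives local fields on an inner product space. The state has \emph{positive energy} if the Fourier transforms in the successive time differences are supported at non-negative energies.

\begin{Definition}
Let $P^0,\dots,P^3$ be real polynomials in four variables without a common factor. A \emph{local $P$-gauge} of a theory is a local state for fields $A_\mu$, $O_\alpha$ such that $P^\mu(\de)A_\mu=0$ in all correlation functions, and such that $F=dA$ and the $O_\alpha$ have the correlation functions of the theory. For $P=(1,0,0,0)$ it is called a \emph{local temporal gauge}.
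\end{Definition}

Field equations of the theory, such as the Gauss law, are thus required only in correlation functions of observables. We put $Q(\zeta)=P^\mu(\zeta)\zeta_\mu$, so that $Q(\de)$ is the Faddeev--Popov operator. We call a polynomial $Q$ \emph{causal} if
\begin{equation}\label{causal}
Q(\zeta)\neq0\quad\text{for all }\zeta\in\CC^4\text{ with }\re\zeta\text{ timelike}.
\end{equation}
This holds if and only if $Q(\de)$ has tempered fundamental solutions supported in $V^+$ and in $V^-$. One direction follows by Laplace transformation. For the other, let $Q$ have degree $r$ and principal part $Q_r$, and choose a real unit vector $\theta$ with $Q_r(\theta)\ne0$. Factorizing $\tau\mapsto Q(\zeta+\tau\theta)$ gives $|Q(\zeta)|\ge|Q_r(\theta)|\operatorname{dist}(\re\zeta,\de V)^r$ in the two tubes. Hence $1/Q$ is there the Laplace transform of tempered distributions supported in $V^\pm$ \cite{Vl}. We also recall that $\zeta^2\notin(-\infty,0]$ when $\re\zeta$ is timelike.

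\section{Local families of distributions}

Locality relates the different orderings of the same fields, so these have to be treated together. Let $J$ be a non-empty finite set. A \emph{family} on $J$ is a collection $w=(w_\pi)$ of translation invariant tempered distributions in $(x_j)_{j\in J}$, indexed by the orderings $\pi$ of $J$, with the following property: if $\pi,\pi'$ differ by the exchange of two neighbours $i,j$, then $w_\pi=w_{\pi'}$ for spacelike $x_i-x_j$.

Let $\W^0(J)$ be the space of all families, and $\W^1(J)$ the subspace in which each $w_\pi$ has positive energy for the ordering $\pi$. Everything in this section holds for $\W=\W^\epsilon$, with $\epsilon=0$ or $1$.

Note that $\W(\{j\})=\CC$. For a disjoint union $J=J_1\cup J_2$ there is a product $\W(J_1)\times\W(J_2)\to\W(J)$, given by $(ww')_\pi=w_{\pi|J_1}\otimes w'_{\pi|J_2}$. Taking $J_2=\{i\}$ and $w'=1$ gives an inclusion $\W(J\sm i)\subset\W(J)$.

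\subsection{Complex times}

For commuting operators $L=(L_1,\dots,L_r)$ on a vector space $Y$, let $H^q(L;Y)$ be the cohomology of the Koszul complex $Y\otimes\Lambda^q\CC^r$, with differential $\sum L_i\,e^i\wedge$. It vanishes if one $L_i$ is bijective. If it is concentrated in degree $s$, and $L'$ are further commuting operators, then $H^q(L,L';Y)=H^{q-s}(L';H^s(L;Y))$.

For an open semialgebraic set $U\subset\RR^k$, let $\Sp(U)$ be the space of restrictions to $U$ of tempered distributions. For a closed semialgebraic set $Z$, let $\Sp_Z(U)$ be the subspace with support in $Z$. We use two classical results.

\medskip
(A) A tempered distribution supported in the union of two closed semialgebraic sets is a sum of tempered distributions supported in the two sets (\L ojasiewicz \cite{Lo}; see \cite{Ma2}, Ch.~VII, and \cite{Ka}). Hence $\Sp_Z(\RR^k)\to\Sp_Z(U)$ is onto, and $\Sp_{Z\cup Z'}(U)=\Sp_Z(U)+\Sp_{Z'}(U)$.

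\medskip
(B) The space $\Sp(\RR^d)$ is an injective module over the constant coefficient differential operators (Malgrange \cite{Ma1,Ma2}). Hence $H^q(L;\Sp(\RR^d))=0$ for $q>0$ if $L$ is a regular sequence of such operators.

\medskip
We need (B) with parameters. For a weakly closed subspace $Y\subset\Sp(\RR^k)$, let $Y[d]$ consist of the $u\in\Sp(\RR^d\times\RR^k)$ with $u(f\otimes\cdot)\in Y$ for all $f$. If $Y_2\subset Y_1$ are two such subspaces, then
\begin{equation}\label{par}
H^q\big(L;Y_1[d]/Y_2[d]\big)=0,\qquad q>0.
\end{equation}
Indeed, by (B) and the closed range theorem, the transposed complex on $\mathcal S(\RR^d)$, completed by its last cokernel, is an exact sequence of nuclear Fr\'echet spaces. It stays exact after taking the completed tensor product with $\mathcal S(\RR^k)/Y^\perp$ \cite{Gr}, and after dualizing. This gives $H^q(L;Y[d])=0$ for $q>0$, and eq.~\eqref{par} follows from the long exact sequence.

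Now give each point $x_j$ an imaginary time $y_j$, and let $X_J=(\RR^5)^J/\RR^5$ be the space of the $(x_j,y_j)$ modulo common translations. Put
\[
Z^\pm_{ij}=\{y_i=y_j,\ x_i-x_j\in V^\pm\},\qquad Z_{ij}=Z_{ij}^+\cup Z_{ij}^-,\qquad U_J=X_J\sm\bigcup_{i\ne j}Z_{ij}.
\]
Let $D_j=\de/\de y_j-i\epsilon\,\de/\de t_j$. For $\epsilon=1$ these are the Cauchy--Riemann operators in $t_j+iy_j$. Their sum is zero. We write $D$ for a basis of their span, for instance $(D_j)_{j\ne b}$ for a reference point $b\in J$. The Koszul complex does not depend on the basis.

\begin{Proposition}\label{oka}
i) $H^0(D;\Sp(U_J))=\W(J)$, compatibly with derivatives and products.

ii) $H^q(D;\Sp(\RR^d\times U_J))=0$ for all $q>0$ and $d\ge0$.
\end{Proposition}

\begin{proof}
i) An ordering $\pi$ defines the chamber in which the $y_j$ increase along $\pi$. Given a family and $y$ in the closed chamber, let $w_\pi(y)$ be $w_\pi$ if $\epsilon=0$, and its continuation to the times $t+iy$ if $\epsilon=1$. This is a continuous, polynomially bounded function of $y$ with values in $\Sp$. Together these functions define a tempered distribution $u$ on $X_J$. The derivatives $D_ju$ come only from the jumps $w_\pi(y)-w_{\pi'}(y)$ across the walls $y_i=y_j$ between adjacent chambers.

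Such a jump vanishes on every test function $f$ with compact support in the set where $x_i-x_j$ is spacelike. For $\epsilon=0$ this is the definition of a family. For $\epsilon=1$, the function
\[
s+i\tau\ \longmapsto\ \big\langle w_\pi(\tau y)-w_{\pi'}(\tau y),\,f(t-sy,\x)\big\rangle
\]
is holomorphic for $\tau>0$ and continuous for $\tau\ge0$. It vanishes for $\tau=0$, since the shift by $sy$ does not change $t_i-t_j$. So it is identically zero, and $Du=0$ on $U_J$.

Conversely, let $u\in\Sp(U_J)$ and $Du=0$. Locally $u$ is a smooth function of $y$ with values in the distributions in $x$, so it is determined by its restrictions to the open chambers. For $\epsilon=0$ each restriction is a tempered distribution $w_\pi$ independent of $y$. For $\epsilon=1$ it is holomorphic in $t+iy$ with values in the tempered distributions in the $\x_j$. By the mean value property it is bounded by powers of $1+|t+iy|$ and of the inverse distance to the walls. It is therefore the Laplace transform of a tempered boundary value $w_\pi$ of positive energy \cite{PCT,Vl}. In both cases continuity across a wall gives $\langle w_\pi(y)-w_{\pi'}(y),f\rangle=0$ for $y$ in the interior of the wall and $f$ as above. Letting $y\to0$ shows that $(w_\pi)$ is a family.

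ii) We leave the factor $\RR^d$ understood. For sets $S,T$ of pairs in $J$, let $Z_S=\bigcap_{e\in S}Z_e$, with $Z_\emptyset=X_J$, and $U^T=X_J\sm\bigcup_{e\in T}Z_e$. We prove by induction on $|T|$ that
\[
H^q\big(D;\Sp_{Z_S}(U^T)\big)=0\qquad\text{for }q>|S|.
\]
Let $T=\emptyset$. After a linear change of coordinates, the same for $t$ and $y$, the conditions defining $Z_S$ involve at most $|S|$ of the pairs $(t,y)$. By eq.~\eqref{par}, the operators $D$ in the other pairs have cohomology in degree $0$ only. At most $|S|$ operators remain, which gives the claim. The induction step follows from the sequence
\[
0\to\Sp_{Z_{S\cup e}}(U^T)\to\Sp_{Z_S}(U^T)\to\Sp_{Z_S}(U^{T\cup e})\to0,
\]
which is exact by (A). Finally take $S=\emptyset$ and $T$ the set of all pairs.
\end{proof}

\subsection{Equations in one variable}

For $a\in J$, let $\de_a$ denote the four derivatives in $x_a$ and $d_a$ the exterior derivative in $x_a$. We write $H^q_a(\cdot)=H^q(\de_a;\cdot)$ for the de Rham cohomology in this variable.

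\begin{Proposition}\label{one}
Let $|J|\ge2$, $a\in J$ and $J'=J\sm a$.

i) If $Q$ is causal, then $Q(\de_a)$ maps $\W(J)$ onto itself.

ii) If $|J|\ge3$ and $c\in J'$, then $\de/\de t_a$ maps the space of families independent of $t_c$ onto itself.

iii) $H^q_a(\W(J))=0$ for $q=1,2,4$, while
\[
H^0_a(\W(J))=\W(J'),\qquad H^3_a(\W(J))\cong\bigoplus_{j\in J'}\W(J').
\]
On $H^3_a$ the derivatives $\de_i$, $i\in J'$, act componentwise. So does the product with a family on a disjoint set $J_2$, the new components $j\in J_2$ being zero.
\end{Proposition}

\begin{proof}
Choose a reference point $b\in J'$ and write $X_J=\RR^5\times X_{J'}$, with $(x_a-x_b,y_a-y_b)$ in the first factor. Put $U'=\RR^5\times U_{J'}$ and $Z^\pm=\bigcup_{j\in J'}Z^\pm_{aj}$, so that $U_J=U'\sm(Z^+\cup Z^-)$.

For $j\neq k$, transitivity of the causal order gives $Z^+_{aj}\cap Z^-_{ak}\subset Z_{jk}$. Hence, inside $U'$, the set $Z^+\cap Z^-$ is the disjoint union of the diagonals $\Gamma_j=\{x_a=x_j,\ y_a=y_j\}$. By (A) the sequence
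\begin{equation}\label{MV}
0\to\bigoplus_{j\in J'}\Sp_{\Gamma_j}(U')\to\Sp_{Z^+}(U')\oplus\Sp_{Z^-}(U')\to\Sp(U')\to\Sp(U_J)\to0
\end{equation}
is exact. Its maps commute with all derivatives. We examine the first three terms.

Since tempered distributions have finite order, $\Sp_{\Gamma_j}(U')$ consists of finite sums of derivatives of $\delta(x_a-x_j)\delta(y_a-y_j)$ with coefficients in $\Sp(U_{J'})$. Use $j$ as reference point for this term. Then $D_a$ acts injectively on the derivatives of $\delta$, with cokernel $\CC[\de_a]$, and the other $D_i$ act on the coefficients. By Proposition \ref{oka}, the cohomology of $D$ is concentrated in degree $1$, where it equals
\[
M_j=\CC[\de_a]\otimes\W(J').
\]
Here $\de_a$ acts by multiplication, $\de_i$ acts on the second factor for $i\ne a,j$, and $\de_j$ acts as $1\otimes\de_j-\de_a\otimes1$.

On $\Sp_{Z^\pm}(U')$ every causal $Q(\de_a)$ is bijective. Its inverse is convolution in $x_a$ with the fundamental solution supported in $V^\pm$, applied to an extension in $\Sp_{Z^\pm}(X_J)$. This convolution exists and is tempered, because $|v|+|v'|\le C|v+v'|$ for $v,v'\in V^\pm$. It preserves support in $Z^\pm$ and support in $X_J\sm U'$, so the result does not depend on the extension.

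On $\Sp(U')$ the $D_i$ with $i\in J'\sm b$ have cohomology in degree $0$ only, by Proposition \ref{oka}. It equals $Y_1[5]/Y_2[5]$, where $Y_2\subset\Sp(X_{J'})$ consists of the distributions vanishing on $U_{J'}$ and $Y_1=\{u: D_iu\in Y_2\text{ for all }i\}$.

Let $L$ be a system of constant coefficient operators in the $x_i$, one of which is a causal polynomial in $\de_a$. The second term of \eqref{MV} has no cohomology for $(L,D)$, and we get a long exact sequence
\begin{equation}\label{LES}
\cdots\to H^q(L,D;\Sp(U'))\to H^q(L;\W(J))\to\bigoplus_{j\in J'}H^{q+1}(L;M_j)\to H^{q+1}(L,D;\Sp(U'))\to\cdots
\end{equation}

i) Take $L=Q(\de_a)$ and $q=1$. The first group vanishes by eq.~\eqref{par}, since $(Q(\de_a),D_a)$ is a regular sequence. The third vanishes because $L$ is a single operator. So the cokernel $H^1(L;\W(J))$ is zero. The same proof applies if all distributions depend on additional variables in some $\RR^d$.

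ii) Take $L=(\de/\de t_a,\de/\de t_c)$, $q=1$ and $b\ne c$. By i) for $J'$, with additional variables, $\de/\de t_c$ is onto on $Y_1[5]/Y_2[5]$. Its kernel has the same form, with a smaller $Y_1$. So the first group vanishes by eq.~\eqref{par}, applied to $(\de/\de t_a,D_a)$. The group $H^2(L;M_j)$ is the quotient of $M_j$ by the ranges of both operators, and it vanishes by i) for $J'$. Thus $H^1(L;\W(J))=0$. Applied to a cocycle $(w,0)$, this is the assertion.

iii) Take $L=\de_a$, which contains the causal operator $\de/\de t_a$. By eq.~\eqref{par}, $H^q(L,D;\Sp(U'))$ vanishes for $q>0$, and for $q=0$ it is $\W(J')$. The group $H^q(\de_a;M_j)$ is $\W(J')$ for $q=4$ and zero otherwise. This gives the stated groups. The derivatives act as stated because $\de_a\otimes1$ is zero on $H^4(\de_a;M_j)$. Finally, the product with an element of $H^0(D;\Sp(U_{J_2}))$ maps the sequence \eqref{MV} for $J$ into that for $J\cup J_2$. It induces a map of the Koszul complexes and sends the term of $\Gamma_j$ into the term of $\Gamma_j$, where it multiplies the coefficients.
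\end{proof}

\subsection{Forms in several variables}

We next consider forms with coefficients in $\W(J)$, having a separate degree in each variable, so that the $d_i$ commute. For $I\subset J$ put $d_I=\prod_{i\in I}d_i$. Let $B_I(J)$ be the image under $d_I$ of the forms of degree one in each $x_i$, $i\in I$, and of degree zero in the other variables. Forms carrying further indices are treated componentwise.

For $I\ne J$ define a complex $C_I(J)$ as follows. It has one term for each pair of disjoint sets $S,T\subset I$, placed in degree $-|S|-2|T|$. This term consists of the forms with coefficients in $\W(J\sm T)$ which have degree one in the variables of $I\sm(S\cup T)$ and degree zero in the others. The differential is the sum, with the signs of a tensor product of complexes, of the inclusions, which move an index from $T$ to $S$, and of the $d_i$, which remove $i$ from $S$. In each variable of $I$ it is thus the complex
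\[
\text{constants}\longrightarrow\text{functions}\longrightarrow\text{one-forms}.
\]

\begin{Proposition}\label{res}
Let $I\subset J$ and $I\ne J$.

i) The cohomology of $C_I(J)$ is concentrated in degree $0$, and $d_I$ identifies it with $B_I(J)$.

ii) Let $a\in J\sm I$, and suppose that $J\ne I\cup a$ or $|J|\ge3$. Then
\begin{equation}\label{H2}
H^1_a(B_I(J))=0,\qquad H^2_a(B_I(J))\cong\bigoplus_{j\in I}\ker\big(d_j|B_{I\sm j}(J\sm a)\big).
\end{equation}
\end{Proposition}

\begin{proof}
Part i) is trivial for $I=\emptyset$. Assume it for all sets of at most $|I|$ elements. We prove ii) for $I$, and then i) for $I\cup a$.

By i), $H_a(B_I(J))$ is the total cohomology of the double complex of forms in $x_a$ with values in $C_I(J)$. We compute it by taking the cohomology of $d_a$ first.

Suppose that $J\neq I\cup a$. By Proposition \ref{one} iii), only the rows of form degree $0$ and $3$ remain. Row $0$ is $C_I(J\sm a)$, whose cohomology is $B_I(J\sm a)$ in total degree $0$. Row $3$ is the direct sum over $j\in J\sm a$ of complexes $C^{(j)}$, where $C^{(j)}$ consists of the terms of $C_I(J\sm a)$ with $j\notin T$. If $j\notin I$, then $C^{(j)}$ has cohomology in degree $0$ only. If $j\in I$, then by i) for $I\sm j$ its cohomology is that of
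\[
d_j:\ B_{I\sm j}(J\sm a)\longrightarrow\{\text{one-forms in $x_j$ with values in }B_{I\sm j}(J\sm a)\},
\]
placed in degrees $-1$ and $0$. So row $3$ contributes only in total degrees $2$ and $3$, and no further differentials can occur. This proves eq.~\eqref{H2}, and also $H_a^0(B_I(J))=B_I(J\sm a)$.

If $J=I\cup a$ and $|J|\ge3$, Proposition \ref{one} applies to every term except the one with $T=I$. That term has degree $-2|I|\le-4$. It affects the second page of the spectral sequence only in its own column, and in rows $0$ and $3$ of the next column. All these places have total degree at most $0$, so eq.~\eqref{H2} still holds.

Finally let $J\ne I\cup a$. By i) for $I$, the cohomology of $C_{I\cup a}(J)$ is that of
\[
B_I(J\sm a)\longrightarrow B_I(J)\stackrel{d_a}{\longrightarrow}\{\text{one-forms in $x_a$ with values in }B_I(J)\}.
\]
The value of $H_a^0$ shows that only the last cokernel survives. Since $H^1_a=0$, $d_a$ identifies it with $B_{I\cup a}(J)$.
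\end{proof}

The group $H^2_a$ in eq.~\eqref{H2} is the counterpart, for correlation functions, of the linking commutators of Refs.~\cite{Ro,B3}. We remove this obstruction by exchanging two arguments, an idea used for linked loops in Ref.~\cite{B2}.

\begin{Proposition}\label{poin}
Let $\emptyset\ne I\subset J$, with $|J|\ge3$, or with $|J|=2$ and $|I|=1$.

i) If $u$ has degree one in each variable of $I$ and $d_Iu=0$, then $u=\sum_{i\in I}d_iv_i$, where the $v_i$ have coefficients in $\W(J)$.

ii) If $\Phi$ has degree two and is closed in each variable of $I$, and is symmetric under the permutations of $I$, then $\Phi\in B_I(J)$.
\end{Proposition}

Here a permutation acts simultaneously on the variables, the form indices and the orderings $\pi$.

\begin{proof}
i) For $I\ne J$ this is part of Proposition \ref{res} i). For $I=J$, choose $a\in I$. Since $H^1_a(B_{I\sm a}(J))=0$, there is $v_a$ with $d_{I\sm a}(u-d_av_a)=0$, and the previous case applies.

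ii) For $|I|=1$ this is Proposition \ref{one} iii). Next let $I=\{a,j\}$, so that $J_2=J\sm I$ is not empty. Then $\Phi$ has a class
\[
\ell(\Phi)\in H^2_a(B_{\{j\}}(J))\cong\ker\big(d_j|\W(J\sm a)\big)=\W(J_2),
\]
which vanishes exactly when $\Phi\in B_I(J)$. By the construction of the isomorphism, if $\Phi=d_j\Psi$ and $d_a\Psi=d_jK$ with $d_aK=0$, then $\ell(\Phi)$ is, up to a sign, the $j$-th component of $[K]\in H^3_a(\W(J))$.

Regard $\Delta_0^+$, with its two orderings, as a family on $\{a,j\}$. Put $\eta_{\mu\nu\kappa}=\varepsilon_{\mu\nu\kappa\lambda}\de^\lambda\Delta_0^+$, with derivatives in $x_a-x_j$. This three-form is closed, by the wave equation. It is not exact in $\W(\{a,j\})$. Indeed, for an exact form the difference of the two orderings has zero integral over space, while for $\eta$ this integral is non-zero by the canonical commutation relation.

Define $\Psi_{\mu\nu;\kappa}=\eta_{\mu\nu\kappa}$, where $\mu,\nu$ refer to $x_a$ and $\kappa$ to $x_j$, and put $\Phi_0=d_j\Psi$. Thus
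\[
(\Phi_0)_{\mu\nu;\kappa\lambda}=\de_\lambda\eta_{\mu\nu\kappa}-\de_\kappa\eta_{\mu\nu\lambda}.
\]
The equation $d\eta=0$ gives $d_a\Psi=-d_j\eta$. The exchange of $a$ and $j$ turns $\Phi_0$ into $\de_\nu\eta_{\mu\kappa\lambda}-\de_\mu\eta_{\nu\kappa\lambda}$, which equals $-\Phi_0$, again by $d\eta=0$. By Proposition \ref{one} iii), $\ell(\Phi_0w)=c\,w$ for all $w\in\W(J_2)$, with a constant $c\ne0$. Hence $\Phi-\Phi_0w\in B_I(J)$ for some $w$. Symmetrizing in $a,j$ removes $\Phi_0w$ and gives $\Phi\in B_I(J)$.

In general, suppose that $\Phi\in B_{I'}(J)$ componentwise for some $I'\subset I$, and let $a\in I\sm I'$. Fix $j\in I'$. Map $C_{I'}(J)$ to $C_{\{j\}}(J)$, componentwise, by $d_{I'\sm j}$ on the terms with $S\cup T\subset\{j\}$ and by zero on the others. This chain map lifts the inclusion of $B_{I'}(J)$ in $B_{\{j\}}(J)$. It respects the decomposition into the $C^{(i)}$ and is injective on the $j$-th summand of eq.~\eqref{H2}. By the case of two variables, the $j$-th component of $[\Phi]\in H^2_a(B_{I'}(J))$ is therefore zero. This holds for every $j$, so $\Phi\in B_{I'\cup a}(J)$. Induction on $I'$ concludes the proof.
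\end{proof}

\section{Existence of local gauges}

\begin{Theorem}\label{exist}
The following conditions on $P$ are equivalent:

a) $Q$ is causal;

b) every theory has a local $P$-gauge with positive energy;

c) every theory has a local $P$-gauge.

\noindent If the $P^\mu$ are homogeneous of a common degree, they are also equivalent to:

d) some theory with non-zero current has a local $P$-gauge.
\end{Theorem}

\begin{proof}
a) $\Rightarrow$ b). Let $J=\{1,\dots,n\}$. Assign the potential to the points of a subset $I$, and one of the fields $O_\alpha$ to each other point. The correlation functions of the theory, with $F$ at the points of $I$ and in all orderings, make up a form $\Phi$ with coefficients in $\W^1(J)$. We look for a form $w$ with coefficients in $\W^1(J)$, of degree one in the variables of $I$, such that
\begin{equation}\label{goal}
d_Iw=\Phi,\qquad P(\de_i)\cdot w=0\quad(i\in I),
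\end{equation}
where the dot contracts the index at $i$. For $I=\emptyset$ take $w=\Phi$, and for $n=|I|=1$ take $w=0$.

In the other cases $\Phi=d_Iw'$ for some $w'$. This follows from eq.~\eqref{KL} if $n=|I|=2$, and from Proposition \ref{poin} ii) otherwise. By Proposition \ref{one} i), applied repeatedly to each component, there is $h$ with $\prod_{i\in I}Q(\de_i)\,h=w'$. Consider the operator on one-forms
\[
(\Theta h)_\mu=Q(\de)h_\mu-\de_\mu P^\nu(\de)h_\nu .
\]
It satisfies $P\cdot\Theta=0$ and $d\Theta=Qd$. Hence $w=\prod_{i\in I}\Theta_i\,h$ solves eq.~\eqref{goal}.

Choose a solution for every assignment of fields. The permutations of $J$ act on such collections of solutions. So does complex conjugation combined with reversal of the orderings. The equations are affine and invariant under this finite group, so the average over the group is again a solution. Its members with the natural ordering are the $n$-point functions of a hermitian functional, and the other members are the permuted $n$-point functions of the same functional. It is therefore local and has positive energy.

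The implications b) $\Rightarrow$ c) $\Rightarrow$ d) are immediate. For the two remaining ones, suppose that $Q$ is not causal. The zero set of $Q$ has codimension at most one, and the common zeros of the $P^\mu$ have codimension at least two. So there are infinitely many $\zeta$ with
\begin{equation}\label{bad}
\re\zeta\ \text{timelike},\qquad Q(\zeta)=0,\qquad P(\zeta)\ne0 .
\end{equation}
At such a point $\zeta_0\ne0$ and $\zeta^2\neq0$, and so $P(\zeta)$ is not proportional to $\zeta$. We shall use the identity, valid for any potential of $F$,
\begin{equation}\label{id}
P^\mu F_{\mu0}=QA_0-\de_0P^\mu A_\mu .
\end{equation}

d) $\Rightarrow$ a). Let $C_\rho(x)=\Delta_\rho^+(x)-\Delta_\rho^+(-x)$. Take the vacuum commutator of eq.~\eqref{id} with $F_{\kappa\lambda}(0)$, once in the local $P$-gauge and once with the two point function $-g_{\mu\nu}\Delta^+_\rho$. The left hand sides agree, so
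\begin{equation}\label{div}
i\,\de_0(P_\lambda\de_\kappa-P_\kappa\de_\lambda)\,C_\rho=Qu,
\end{equation}
with $u$ tempered and supported in $V$.

Let $\cE_m^\pm$ be the retarded and advanced fundamental solutions of $\Box+m^2$, and put
\[
\cE_\rho^\pm=(1-\Box)^N\int(1+m^2)^{-N}\cE_m^\pm\,d\rho(m^2).
\]
Then $iC_\rho=\cE^+_\rho-\cE^-_\rho$, and the Laplace transforms of $\cE_\rho^\pm$ equal $\sigma(\zeta^2)$ in the respective tubes. By (A), write $u=u^+-u^-$ with supports in $V^\pm$. By eq.~\eqref{div}, the two distributions $\de_0(P_\lambda\de_\kappa-P_\kappa\de_\lambda)\cE^\pm_\rho-Qu^\pm$ coincide, so they are supported at the origin. Thus, with the same polynomial $R$ in both tubes,
\begin{equation}\label{lap}
\zeta_0\big(P_\lambda(\zeta)\zeta_\kappa-P_\kappa(\zeta)\zeta_\lambda\big)\,\sigma(\zeta^2)=Q(\zeta)\,\hat u^\pm(\zeta)+R(\zeta).
\end{equation}
Take $\zeta$ as in \eqref{bad}, and $\kappa,\lambda$ such that the bracket is non-zero. Evaluate eq.~\eqref{lap} at $s\zeta$ for real $s\ne0$. By homogeneity $\sigma(s^2\zeta^2)$ is a Laurent polynomial in $s$, and it is even. Hence $\sigma$ is a Laurent polynomial, $\rho$ is concentrated at $0$, and the current vanishes. This contradicts d).

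c) $\Rightarrow$ a). Take as observables two independent free massless scalar fields $\phi_1,\phi_2$ and $F=dK$, where $K_\mu=\phi_1\de_\mu\phi_2$. Suppose that this theory has a local $P$-gauge. Insert eq.~\eqref{id}, for $A$ and for $K$, at the point $x$ in $\langle[\,\cdot\,,\phi_1(0)]\,\phi_2(z)\rangle$. Comparison gives
\[
\de_0P^\mu\big[(\cE_0^+-\cE_0^-)(x)\,\de_\mu\Delta_0^+(x-z)\big]=Qv(x,z).
\]
Here $\cE_0^\pm$ are the massless fundamental solutions, the operators act on $x$, and $v$ is tempered with support in $V\times\RR^4$. Split $v=v^+-v^-$ as before. Then
\[
\de_0P^\mu\big[\cE_0^\pm(x)\,\de_\mu\Delta_0^+(x-z)\big]-Qv^\pm=\sum_{|\alpha|\le r}\de^\alpha\delta(x)\,R_\alpha(z)
\]
for some finite $r$ and tempered $R_\alpha$. Smear in $z$ with a test function $f$, and take the Laplace transform in $x$ at a point \eqref{bad}. Let $d\mu$ be the invariant measure on the forward light cone, and $\tilde f(p)=\int e^{ip\cdot z}f(z)\,dz$. We obtain
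\[
-i\zeta_0\int d\mu(p)\,\tilde f(p)\,h_\zeta(p)=\sum_{|\alpha|\le r}\zeta^\alpha R_\alpha(f),
\qquad h_\zeta(p)=\frac{P(\zeta)\cdot p}{\zeta^2+2i\zeta\cdot p}.
\]
So the functions $h_\zeta$ on the forward light cone, with $\zeta$ as in \eqref{bad}, span a finite dimensional space.

We show that they are linearly independent. A linear relation among them, with its denominators cleared, extends to the irreducible complex cone $p^2=0$. On this cone the denominator of $h_\zeta$ vanishes on
\[
\Sigma_\zeta=\{p=i\zeta/2+q:\ q\cdot\zeta=0,\ q^2=\zeta^2/4\}.
\]
This is an irreducible quadric, whose affine span is the hyperplane $\zeta^2+2i\zeta\cdot p=0$. Different $\zeta$ give different hyperplanes, so no other denominator vanishes identically on $\Sigma_\zeta$. The numerator equals $P(\zeta)\cdot q$ there, and it is not identically zero because $P(\zeta)$ is not proportional to $\zeta$. Restricting the relation to $\Sigma_\zeta$ therefore shows that the coefficient of $h_\zeta$ is zero. Since there are infinitely many $\zeta$, this is a contradiction.
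\end{proof}

For the axial gauge $n\cdot A=0$, the polynomial $Q$ is causal exactly when $n$ is timelike or lightlike. For the velocity gauges, with $Q(\de)=\de_t^2-v^2\nabla^2$ and $v>0$, it is causal exactly when $v\le1$. For the Coulomb gauge it is not causal.

Positive energy in b) cannot in general be strengthened to the relativistic spectral condition. The violation found in Ref.~\cite{LMS} for the temporal gauge is a case of the following fact.

\begin{Proposition}
Let $P$ be homogeneous, and let a theory with non-zero current have a local $P$-gauge whose two point function satisfies the relativistic spectral condition. Then $Q(\de)$ is a constant multiple of a power of $\Box$.
\end{Proposition}

\begin{proof}
The Fourier transform of $u$ in eq.~\eqref{div} now vanishes at spacelike momenta, so the boundary values of $\hat u^\pm$ agree there. Functions holomorphic in the two tubes with this property have a common holomorphic extension to the extended tube $\zeta^2\notin(-\infty,0]$ \cite{Str,BEG}. Hence eq.~\eqref{lap} holds in the extended tube. If $Q$ were not a multiple of a power of $\zeta^2$, it would have a zero with $\zeta^2\ne0$ and $P(\zeta)\ne0$. By homogeneity we could take $\zeta^2=1$. The argument following eq.~\eqref{lap} would then show that the current vanishes.
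\end{proof}

\section{Classification of the temporal gauges}

We return to $A_0=0$ and fix a theory. Latin tensor indices run from $1$ to $3$, and $E_i=\de_tA_i$, $B_i=\varepsilon_{ijk}\de_jA_k$. In Ref.~\cite{LMS} the residual freedom is described by operator gauge transformations $A_i\to A_i+\de_i\varphi(\x)$. In terms of states this reads as follows.

\begin{Definition}
Two local temporal gauges $\Omega,\Omega'$ are \emph{gauge equivalent} if there is a local state for $A_i$, $O_\alpha$ and a further hermitian field $\varphi$, with $\de_t\varphi=0$, in which $(A_i,O_\alpha)$ have the correlation functions of $\Omega$ and $(A_i+\de_i\varphi,O_\alpha)$ have those of $\Omega'$.
\end{Definition}

It will follow from the theorem that this is an equivalence relation. As a reference we use the two point function of Ref.~\cite{LMS}, with the subtractions of eq.~\eqref{sigma}:
\begin{equation}\label{Wrho}
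W^\rho_{ij}(x)=\int d\rho(m^2)\int\frac{d^3k}{(2\pi)^3\,2\omega}\Big(\delta_{ij}-\frac{k_ik_j}{\omega^2}\Big)e^{-i\omega t+i\kk\x}
+\frac{it}{2}\,\de_i\de_j\,\sigma(-\nabla^2)\,\delta(\x).
\end{equation}
It is hermitian, has positive energy and reproduces eq.~\eqref{KL}. It is also local. Up to terms supported at $\x=0$, the mass $m$ contributes to the spatial Fourier transform of the commutator the expression
\[
-i\Big(\delta_{ij}\frac{\sin\omega t}{\omega}+k_ik_j\int_0^t(t-s)\frac{\sin\omega s}{\omega}\,ds\Big),
\]
which is the transform of a distribution supported in $|\x|\le|t|$.

\begin{Theorem}\label{class}
i) Two local temporal gauges are gauge equivalent if and only if they have the same
\begin{equation}\label{inv}
\langle A_i\rangle,\qquad\langle A_i(x)E_j(0)\rangle,\qquad\sum_i\langle A_i(x)B_i(0)\rangle .
\end{equation}
If both have positive energy, the state containing $\varphi$ can be chosen with positive energy.

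ii) Every local temporal gauge is gauge equivalent to one with positive energy, in which $\langle A_i\rangle=a_i$ and
\begin{equation}\label{normal}
\langle A_i(x)A_j(0)\rangle=W^\rho_{ij}(x)+t\,\de_i\de_j\Big[\frac i2\,\Pi(\nabla)\delta(\x)+\beta(\x)\Big]+\varepsilon_{ijk}\,(c_k\,t+\gamma\,x^k).
\end{equation}
Here $\mathbf a,\mathbf c\in\RR^3$, $\gamma\in\RR$, $\Pi$ is a real even polynomial, and $\beta$ is a real odd tempered distribution, taken modulo linear functions. The classes correspond bijectively to all such data $(\mathbf a,\mathbf c,\gamma,\Pi,\beta)$.

iii) If the theory is parity invariant, a class contains a rotation and parity invariant state if and only if $\mathbf a$, $\mathbf c$, $\gamma$, $\beta$ vanish and $\Pi$ is a polynomial in $\nabla^2$. That state can be chosen with positive energy.
\end{Theorem}

\begin{proof}
i) Suppose that the two states are gauge equivalent. The transformation leaves $\mathbf E$ and $\mathbf B$ unchanged. By translation invariance, $\langle\de_i\varphi\rangle=0$, and derivatives can be moved between the two factors of a two point function. Since $\de_t\varphi=0$ and $\operatorname{div}\mathbf B=0$, we get $\langle\de_i\varphi\,E_j\rangle=0$ and $\sum_i\langle\de_i\varphi\,B_i\rangle=0$. So the quantities \eqref{inv} agree.

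Conversely, suppose that they agree. We work in $\W^1$ if both states have positive energy, and in $\W^0$ otherwise. Assign fields to the points of $J$ as in the proof of Theorem \ref{exist}, with potentials at the points of $I$. Let $u$ be the form given by $\Omega'-\Omega$. Write $\tau_a$ for the operation of taking the $dt_a$ component. Then $d_Iu=0$ and $\tau_au=0$ for $a\in I$. We claim that
\begin{equation}\label{dec}
u=\sum_{a\in I}d_av_a,\qquad \de v_a/\de t_a=0,\qquad \tau_av_b=0\quad(b\ne a).
\end{equation}
If $I=\emptyset$ or $|J|=1$, then $u=0$.

Let $|J|\geq3$, or $|J|=2$ and $|I|=1$. Proposition \ref{poin} i) gives the first equation in \eqref{dec}. We obtain the other two for one $a$ at a time. Suppose that they hold for the indices in a set $S\subset I$, and let $a\in I\sm S$. For each $b\in I\sm a$, solve componentwise
\[
\de h_b/\de t_a=\tau_av_b ,
\]
using Proposition \ref{one} i). Take zero for the components whose right hand side is zero, so that $\tau_sh_b=0$ for $s\in S\sm b$. If $b\in S$, the right hand side is independent of $t_b$, and by Proposition \ref{one} ii) we can take $h_b$ independent of $t_b$. Now replace
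\[
v_b\to v_b-d_ah_b\quad(b\ne a),\qquad v_a\to v_a+\sum_{b\ne a}d_bh_b .
\]
This preserves $\sum d_bv_b$ and the conditions for the indices in $S$. It gives $\tau_av_b=0$ for $b\ne a$, and then $\de v_a/\de t_a=\tau_au=0$. Induction on $S$ proves eq.~\eqref{dec} in this case.

There remains $|I|=|J|=2$. Equality of the quantities \eqref{inv} says that the family $u_{ij}$ is time independent and that $\varepsilon_{kli}\de_lu_{ik}=0$. A time independent family on two points is a pair of elements of $\Sp(\RR^3)$ whose difference is supported at the origin, and it always has positive energy. These families form the space $\Sp(\RR^3)\oplus\CC[\nabla]\delta$, on which the de Rham complex of $\RR^3$ is exact in degrees $1$ and $2$. Since $d_Iu=0$, we can write $\varepsilon_{kli}\de_lu_{ij}=\de_jh_k$ in this space. Taking the trace gives $\operatorname{div}h=0$, so $h=\operatorname{curl}v$. Then $u_{ij}-\de_jv_i$ is curl free in the index $i$, and $u_{ij}=\de_jv_i+\de_iv'_j$. This is eq.~\eqref{dec}.

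Average the $v_a$ over permutations and hermitian conjugation, as in the proof of Theorem \ref{exist}. This preserves eq.~\eqref{dec}. Define a state for $A_i,O_\alpha,\varphi$ as follows. The correlation functions without $\varphi$ are those of $\Omega$. Those with exactly one $\varphi$, at the point $a$, are given by $v_a$. Those with more than one $\varphi$ vanish. This state is local, and $\de_t\varphi=0$. The fields $A_i+\de_i\varphi$ and $O_\alpha$ have the correlation functions $\Omega+\sum_ad_av_a=\Omega'$.

ii) The terms added to $W^\rho$ in eq.~\eqref{normal} are hermitian and have zero energy. Their commutator is supported at $\x=0$, and they do not contribute to $\langle FF\rangle$. Take the state given by Theorem \ref{exist}, and replace $\langle A_i\rangle$ by $a_i$ and $\langle A_iA_j\rangle$ by eq.~\eqref{normal}. The conditions defining a local gauge do not relate correlation functions of different order. So we obtain a local temporal gauge with positive energy for every choice of the data. Different data give different values of \eqref{inv}.

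Now let any local temporal gauge be given, and put $u_{ij}(x)=\langle A_i(x)A_j(0)\rangle-W^\rho_{ij}(x)$. Its contribution to $\langle EE\rangle$ vanishes, so
\[
u_{ij}=r_{ij}(\x)+t\,b_{ij}(\x).
\]
Its contributions to $\langle EB\rangle$ and $\langle BE\rangle$ vanish, so $b_{ij}$ is curl free in both indices. Thus $b_{ij}=\de_ih_j$ with $\operatorname{curl}h$ constant, that is,
\[
b_{ij}=\de_i\de_jb+\varepsilon_{ijk}c_k
\]
with $b$ tempered. Hermiticity reads $\overline{b_{ij}(\x)}=-b_{ji}(-\x)$. Hence $\mathbf c$ is real, $\re\de_i\de_jb$ is odd and $\im\de_i\de_jb$ is even. We take for $\beta$ the odd part of $\re b$.

The commutator of $u_{ij}$ is $2i\im u_{ij}$, so locality forces $\im\de_i\de_jb$ to be supported at the origin. Its Fourier transform is a symmetric polynomial matrix $q_{ij}$ with $k_lq_{ij}=k_iq_{lj}$. Such a matrix is $k_ik_j$ times a polynomial, which gives $\Pi$.

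Finally, the vanishing of the contribution to $\langle BB\rangle$ gives $\varepsilon_{kli}\de_lr_{ij}=\de_jh'_k$. Taking the divergence in $k$ shows that the trace $\varepsilon_{kli}\de_lr_{ik}=\operatorname{div}h'$ is constant. This constant is real, because $\im r_{ij}$ is supported at the origin, and it fixes $\gamma$. The given state thus has the same values \eqref{inv} as one of the states constructed above, and i) applies.

iii) The data transform under $O(3)$ as eq.~\eqref{normal} indicates. Invariance under rotations forces $\mathbf a=\mathbf c=0$ and makes $\Pi$ a polynomial in $\nabla^2$. Parity changes the signs of $\beta$ and $\gamma$, so these vanish. Conversely, for such data average the state of ii) over $O(3)$. The result is a local temporal gauge with positive energy and with the same one and two point functions of $A$.
\end{proof}

The negative conclusions of Ref.~\cite{LMS} now follow without rotation invariance, parity or canonical commutation relations.

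\begin{Proposition}
If $F\neq0$, no local temporal gauge is positive, and none satisfies the relativistic spectral condition.
\end{Proposition}

\begin{proof}
The two point function differs from eq.~\eqref{normal} by a time independent term. In the region $|k_0|<|\kk|$ its Fourier transform is therefore a combination of $\delta(k_0)$ and $\delta'(k_0)$. The part of the coefficient of $\delta'(k_0)$ which is even in $\kk$ is a non-zero multiple of $k_ik_j[\sigma(\kk^2)+\Pi(i\kk)]$. It is not identically zero, since $\sigma$ is not a polynomial when $\rho\ne0$. So the support contains spacelike momenta. Moreover the Fourier transform is not a measure, which excludes positivity by the Bochner--Schwartz theorem.
\end{proof}

Every class also contains a state with positive energy and with a Gauss operator of the kind postulated in Ref.~\cite{LMS}. Take the tensor product of the state of Theorem \ref{class} ii) with the quasi free state of two time independent fields $\varphi,G$, whose only non-zero two point functions are
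\[
\langle\varphi(\x)G(\x')\rangle=-\langle G(\x')\varphi(\x)\rangle=-\tfrac i2\,\delta(\x-\x').
\]
The potential $A'_i=A_i+\de_i\varphi$ lies in the given class and satisfies $[A'_i(x),G(\x')]=-i\de_i\delta(\x-\x')$. The field $G$ commutes with the observables, and its correlation functions with them vanish. Hence $\operatorname{div}\mathbf E-G$ represents the charge density in all correlation functions of observables, and $G$ generates the time independent gauge transformations.

\end{document}
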